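\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sc}{\mathbb S_c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{{\mathrm{in}}}
\newcommand{\oo}{{\mathrm{out}}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

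\title[Scattering on stratified media]{Scattering on stratified media: the scattering matrix and the recovery of asymptotics for all rates of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main part of the fixed energy scattering matrix of a stratified medium is shown to be a Fourier integral operator for symbolic perturbations of any negative order. The background speed need only be measurable, and its two limits may differ. Christiansen and Joshi required order $-4$, or order $-2$ with smooth speeds and equal limits. In dimension three or more, the singularities of this operator determine the background and the full asymptotic expansion of the perturbation, including the terms inside the layer. In dimension two they do not.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the singularities of the scattering matrix of a perturbed stratified medium at one energy. We determine their structure for perturbations that decay at any power rate, short or long range. We then recover the asymptotics of the perturbation from them.

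Write $z=(x,y)\in\R^m\times\R$, with $m=n-1$. A stratified medium has a sound speed $c_0(y)$ equal to constants $c_\pm$ for $\pm y\ge Y$, where $c_+\le c_-$. We study $(\Delta+\lambda^2c^{-2})u=0$ for fixed $\lambda>0$, when $c-c_0$ is a symbol of order $-\rho$. A solution may contain waves guided by the layer $|y|<Y$ and waves that travel away from it. The \emph{main part} $\cS$ of the scattering matrix is the block relating incoming and outgoing waves of the second kind.

Christiansen and Joshi \cite{CJ} proved that $\cS$ is a Fourier integral operator and used its symbol to recover the asymptotics of $c-c_0$. They take $c_0$ piecewise smooth and $c-c_0$ with an expansion in integer powers of $|z|$, and they assume one of the following:
\begin{itemize}
\item[(H1)] $\rho=2$, $c_+=c_-$, and $c,c_0$ are smooth;
\item[(H2)] $\rho\ge4$.
\end{itemize}
We know of no later improvement. Here both hypotheses are removed and the whole range $\rho>0$ is covered.

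It is convenient to label waves by their horizontal momentum $\xi$. Put $k_\pm=\lambda/c_\pm$. For $\omega=(\bar\omega,\omega_n)\in\mathbb S^{n-1}$ let $\sigma$ be the sign of $\omega_n$. A wave arriving from the direction $\omega$ has $\xi=-k_\sigma\bar\omega$, and a wave leaving towards $\omega$ has $\xi=k_\sigma\bar\omega$. As in \cite{CJ}, we work on the set $\Sc$ obtained by deleting the equator and the critical circle from the sphere. Its two halves correspond to
\[
\Omega_\sigma=\{\xi\in\R^m:\ |\xi|<k_\sigma,\ |\xi|\ne k_-\},\qquad \sigma=\pm .
\]
Thus $\cS$ is a matrix of operators $\cS_{\tau\sigma}:C_c^\infty(\Omega_\sigma)\to C^\infty(\Omega_\tau)$. It is defined in Section \ref{s:def}, using modified phases when $\rho\le1$. When $c=c_0$, its entries multiply by the reflection and transmission coefficients $s_{\tau\sigma}(\xi)$. The assumptions (A1) and (A2) below are stated in Section \ref{s:ass}.

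\begin{thm}\label{t:main}
Let $n\ge2$, and suppose (A1) holds for some $\rho>0$. The kernel of $\cS_{\tau\sigma}$ is smooth on $\Omega_\tau\times\Omega_\sigma$ away from $\xi'=\xi$. Near $\xi'=\xi$ it equals, up to a smooth function,
\begin{equation}\label{e:kernel}
(2\pi)^{-m}\int_{\R^m}e^{i\psi^\ii_\sigma(x,\xi)-i\psi^\oo_\tau(x,\xi')}a_{\tau\sigma}(x,\xi',\xi)\,dx .
\end{equation}
Each phase $\psi(x,\xi)$ is real and differs from $x\cdot\xi$ by a symbol of order less than one in $x$. The amplitude is a symbol of order zero, and $a_{\tau\sigma}(x,\xi,\xi)-s_{\tau\sigma}(\xi)$ has negative order.

If $\rho>1$, then $\cS_{\tau\sigma}$ is a pseudodifferential operator with symbol in $s_{\tau\sigma}(\xi)+S^{1-\rho}$. On $\Sc$, the operator $\cS$ is then a sum of Fourier integral operators of order zero, associated with the reflection $(\bar\omega,\omega_n)\mapsto(-\bar\omega,\omega_n)$ and, where the root is real, with the refraction
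\[
(\bar\omega,\omega_n)\mapsto\Big(-\frac{c_{-\sigma}}{c_\sigma}\bar\omega,\ -\sigma\sqrt{1-c_{-\sigma}^2|\bar\omega|^2/c_\sigma^2}\Big).
\]
\end{thm}

The theorem may be compared with the results of Melrose and Zworski \cite{MZ} on asymptotically Euclidean spaces and of Vasy \cite{V} on three-body problems. For long-range potentials without stratification, the structure of the scattering matrix was found by Yafaev \cite{Y2} and, for all $\rho>0$, by Nakamura \cite{N}. Non-homogeneous phases occur there as well. The critical circle has to be deleted, since the Fourier integral description fails on it (Proposition \ref{p:crit}).

Our inverse result is the following. Compatibility of phases is a normalization, given in Definition \ref{d:comp}. It is automatic if $\rho>1$ and can always be arranged.

\begin{thm}\label{t:inv}
Let $n\ge3$. Suppose $c_1,c_2$ satisfy (A1) and (A2), with backgrounds $c_{0,1},c_{0,2}$ that have the same $c_\pm$ and $Y$. Define $\cS_1,\cS_2$ at the same $\lambda$ with compatible phases. Then $\cS_1-\cS_2$ has a smooth kernel if and only if $c_{0,1}=c_{0,2}$ almost everywhere and $c_1-c_2=O(|z|^{-N})$ for every $N$.
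\end{thm}

In the inverse theorem of \cite{CJ}, the expansion inside the layer is dictated by the expansion outside it, and only part of $\cS$ is needed. In (A2) the layer has its own terms, with arbitrary bounded profiles in $y$, and these are recovered too. The unstratified counterparts are due to Joshi and S\'a Barreto \cite{JS} and to Weder and Yafaev \cite{WY1,WY2}. Section \ref{s:sharp} shows that Theorem \ref{t:inv} is false if $n=2$, and false without (A2).

As in \cite{MZ,CJ}, we construct a parametrix for the Poisson operator. Ours is built differently. In each half-space we use waves of the type introduced by Isozaki and Kitada \cite{IK}, normalizing the incoming ones in the past and the outgoing ones in the future. None of these is singular. We join them across the layer by a boundary problem with pseudodifferential coefficients. The remaining step, for which (H1) or (H2) was needed in \cite{CJ}, is the smoothness of the far field of the resolvent. We deduce it from the parametrix itself, by a boundary pairing in the manner of \cite{MZ}.

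\begin{thm}\label{t:far}
Suppose (A1) holds. Let $F$ be a rapidly decreasing $L^2$ function, orthogonal to the $L^2$ null space of $\Delta+\lambda^2c^{-2}$. Then
\[
u=(-\Delta-(\lambda+i0)^2c^{-2})^{-1}F
\]
has a smooth outgoing amplitude in the sense of Definition \ref{d:amp}. If $\rho>1$, this means that
\[
u=|z|^{-m/2}e^{ik_\sigma|z|}a(z/|z|)+u_1,\qquad a\in C^\infty(\Sc),
\]
where $\jb z^{-1/2}u_1$ is square integrable at infinity in the cone over any compact subset of $\Sc$.
\end{thm}

The remainder estimate is weaker than the one proved in \cite{CJ} under (H1) or (H2), but it determines $a$. We do not treat the guided blocks of the scattering matrix, and we give no description of $\cS$ on the deleted circles.

\section{Assumptions and notation}\label{s:ass}

The speeds $c(z)$ and $c_0(y)$ are measurable and lie between positive constants. We take $Y\ge1$ and write $\HH_\pm=\{\pm y\ge Y\}$. The standing assumption is:
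\begin{itemize}
\item[(A1)] For some $\rho>0$ and all $\alpha$, $|\p_z^\alpha(c-c_0)|\le C_\alpha\jb z^{-\rho-|\alpha|}$ on $\HH_\pm$, and $|\p_x^\alpha(c-c_0)|\le C_\alpha\jb x^{-\rho-|\alpha|}$ in the layer outside a compact set.
\end{itemize}
For the inverse problem we also use:
\begin{itemize}
\item[(A2)] There are real numbers $0<\rho_1<\rho_2<\cdots\to\infty$ such that $c-c_0\sim\sum\gamma_j^\pm(z)$ on $\HH_\pm$ and $c-c_0\sim\sum|x|^{-\rho_j}d_j(x/|x|,y)$ in the layer.
\end{itemize}
Here $\gamma_j^\pm$ is homogeneous of degree $-\rho_j$ and smooth on $\{\pm y\ge0\}\setminus0$, and $d_j\in C^\infty(\mathbb S^{m-1};L^\infty(-Y,Y))$. The remainder after $N$ terms satisfies (A1) with exponent $\rho_{N+1}$. The media of \cite{CJ} satisfy both assumptions, as Taylor expansion in $y/|x|$ shows.

Decreasing $\rho$ slightly if necessary, we assume $1/\rho\notin\mathbb N$, and we put $\delta=\min(\rho,1)$. With $\Delta=\sum\p_{z_j}^2$, set
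\begin{gather*}
q=\lambda^2c^{-2},\quad q_0=\lambda^2c_0^{-2},\quad V=q-q_0,\quad L=-\Delta-q,\\
\eta_\sigma=(k_\sigma^2-|\xi|^2)^{1/2},\qquad \zeta_\sigma=(\xi,\sigma\eta_\sigma).
\end{gather*}
Let $L^2_\ell=\jb z^{-\ell}L^2$, $H^j_\ell=\jb z^{-\ell}H^j$, $\cR=\bigcap_\ell L^2_\ell$ and $\cR^2=\bigcap_\ell H^2_\ell$. Let $\cN$ be the $L^2$ null space of $L$, and let $\cR_0$ be the set of $F\in\cR$ orthogonal to $\cN$. We do not need to know that $\cN=0$.

For open $\Omega\subset\R^m$, the class $S^\nu$ consists of the functions on $\R^m\times\Omega$ with $|\p_x^\alpha\p_\xi^\beta a|\le C\jb x^{\nu-|\alpha|}$, locally uniformly in $\xi$. We use the same notation on $\HH_\sigma\times\Omega_\sigma$, with $z$ in place of $x$. For real $\vartheta\in S^{1-\delta}$, let $I_\vartheta(a)$ have kernel
\[
(2\pi)^{-m}\int e^{ix\cdot(\xi-\xi')+i\vartheta(x,\xi)}a(x,\xi)\,dx .
\]
Since $\nabla_x\vartheta\to0$, this kernel is smooth off the diagonal and rapidly decreasing in $\xi'$. We cut it off so that it is properly supported in $\Omega\times\Omega$, and write $\equiv$ for equality modulo smooth kernels. The operators $\Op(a)=I_0(a)$, $a\in S^\nu$, form the usual class $\Psi^\nu$ of pseudodifferential operators on $\Omega$.

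We use the following composition rules; see \cite[Chapter 10]{K} or \cite{Co}.

\begin{prop}\label{p:calc}
Let $a\in S^\nu$ and $b\in S^{\nu'}$. Each of $\Op(b)I_\vartheta(a)$ and $I_\vartheta(a)\Op(b)$ is $\equiv I_\vartheta(e)$ for some $e\in ab+S^{\nu+\nu'-\delta}$. Each of $I_\vartheta(a)I_\vartheta(b)^*$ and $I_\vartheta(b)^*I_\vartheta(a)$ is pseudodifferential, with symbol in $a\bar b+S^{\nu+\nu'-\delta}$. These statements are uniform on bounded sets of symbols.
\end{prop}

Consequently, if $a$ is elliptic of order zero, then $I=I_\vartheta(a)$ has a two-sided parametrix $I^{-1}=I_\vartheta(\tilde a)^*$ with $\tilde a\in1/\bar a+S^{-\delta}$. Moreover $I_\vartheta(b)I^{-1}$ is pseudodifferential with symbol $b/a$, and conjugation by $I$ or $I^{-1}$ preserves the symbol of a pseudodifferential operator. Both statements hold modulo terms whose order is lower by $\delta$.

\section{Spectral theory}\label{s:spec}

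Call the side $\sigma$ \emph{open} at $\xi$ if $\xi\in\Omega_\sigma$. For such $\sigma$, let $\phi_\sigma(y,\xi)$ be the bounded solution of $-\phi''+(|\xi|^2-q_0)\phi=0$ with
\begin{equation}\label{e:phi}
\phi_\sigma=\delta_{\tau\sigma}e^{-i\eta_\tau|y|}+s_{\tau\sigma}(\xi)e^{i\eta_\tau|y|}\qquad\text{for }\tau y\ge Y,\ \tau\text{ open}.
\end{equation}
For any solution, $\im\bar\phi\phi'$ is constant. Hence a bounded solution with no incoming term vanishes. This gives uniqueness of $\phi_\sigma$, and existence follows by counting dimensions. Both $\phi_\sigma$ and $s_{\tau\sigma}$ depend only on $|\xi|$.

If both sides are open, then $s_{-\sigma,\sigma}\neq0$, since $\phi_\sigma$ cannot vanish on a half-line. If only the upper side is open, then $\phi_+$ is a multiple of a real solution, so $|s_{++}|=1$.

Limiting absorption principles for stratified media go back to \cite{DP,BM}, among others. We include a proof of the version we need.

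\begin{prop}\label{p:lap}
The space $\cN$ is finite dimensional. Let $\ell>1/2$, and let $F\in L^2_\ell$ be orthogonal to $\cN$. As $\ep\downarrow0$, $u_\ep=(L-i\ep q)^{-1}F$ converges in $H^2_{-\ell}$ to a limit $RF$, and
\[
\|RF\|_{H^2_{-\ell}}^2+\ep\|u_\ep\|^2_{H^1}\le C\|F\|^2_{L^2_\ell}.
\]
Also $\int F'\,RF=\int F\,RF'$ for two such functions $F,F'$.
\end{prop}

\begin{proof}
Let $\beta\in C^\infty(\R)$ vanish for $|y|\le Y+1$ and equal $y$ for large $|y|$. Put $Z_0=Mx\cdot\p_x+\beta\p_y$ and $A_0=-i(Z_0+\frac12\dv Z_0)$. Then
\[
i[-\Delta,A_0]=-2M\Delta_x-2\p_y\beta'\p_y-\tfrac12\beta'''.
\]
The operator $h=-\p_y^2-q_0$ has no null vector in $L^2(\R)$, because its null solutions oscillate at infinity. By Rellich's lemma, for each bounded interval $J$ and each $\ep>0$,
\[
\|v\|^2_{H^1(J)}\le\ep\|v\|^2+C\|hv\|^2 .
\]
Since $\|v'\|^2=\jb{hv,v}+\int q_0|v|^2$, it follows that
\[
\int\big(2\beta'|v'|^2-\tfrac12\beta'''|v|^2\big)\ge b\|v\|^2-C\|hv\|^2,\qquad b=\inf q_0 .
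\]
Next, $\|hv\|^2\le C\|(h+|\xi|^2)v\|^2+C|\xi|^2\|v\|^2$. This is clear for bounded $\xi$, and for large $\xi$ it follows from $h+|\xi|^2\ge|\xi|^2/2$. Taking $M$ large and using the Fourier transform in $x$, we obtain
\begin{equation}\label{e:mourre}
\jb{u,i[-\Delta,A_0]u}\ge b\|u\|^2-C\|(-\Delta-q_0)u\|^2,\qquad u\in H^2 .
\end{equation}

Modify $Z_0$ on a compact set so that the new field $Z$ vanishes near the exceptional set in (A1) and is still horizontal in the layer. Let $A$ be the corresponding self-adjoint operator. Then $Z^jq$ is bounded for all $j$, and $Zq\to0$ at infinity.

Put $T=-\Delta+q$ and $G=q^{1/2}T^{-1}q^{1/2}$. All iterated commutators of $G$ with $A$ are bounded, and modulo compact operators
\[
-i[G,A]=q^{1/2}T^{-1}\,i[-\Delta,A_0]\,T^{-1}q^{1/2}.
\]
If $u=T^{-1}q^{1/2}f$, then $q^{1/2}u=Gf$ and $Lu=q^{1/2}(1-2G)f$. Since $VT^{-1}$ is compact, \eqref{e:mourre} gives
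\[
-i[G,A]\ge b'G^2-C(1-2G)^2+\text{compact},\qquad b'>0 .
\]
This is a Mourre estimate for $G$ at $1/2$.

Under these conditions the eigenprojection $\Pi$ of $G$ at $1/2$ has finite rank, and for $\ell>1/2$ the operator $\jb A^{-\ell}(G-w)^{-1}(1-\Pi)\jb A^{-\ell}$ has a norm limit as $w\to1/2$ from either half-plane \cite{Mo}, \cite[\S1]{CGH}. The range of $\Pi$ is $q^{1/2}\cN$. If $F\perp\cN$, then $\Pi q^{1/2}T^{-1}F=0$, because $T^{-1}q=1/2$ on $\cN$. For $\ell\le1$, $q^{1/2}T^{-1}$ maps $L^2_\ell$ to the domain of $\jb A^\ell$. So the identity
\[
(L-i\ep q)^{-1}=T^{-1}+wT^{-1}q^{1/2}(1-wG)^{-1}q^{1/2}T^{-1},\qquad w=2+i\ep,
\]
gives boundedness and convergence in $L^2_{-\ell}$, and then in $H^2_{-\ell}$ by the equation. The imaginary and real parts of $\jb{F,u_\ep}$ give the bound on $\ep\|u_\ep\|_{H^1}^2$. The symmetry holds for $\ep>0$ and passes to the limit.
\end{proof}

\section{The Poisson operator and the scattering matrix}\label{s:def}

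\subsection{Incoming and outgoing waves}
Fix $\sigma$ and write $\zeta=\zeta_\sigma$. On $\HH_\sigma$ we have $Le^{i(z\cdot\zeta+\theta)}=-\mathfrak r(\theta)e^{i(z\cdot\zeta+\theta)}$, where
\[
\mathfrak r(\theta)=V-2\zeta\cdot\nabla\theta-\nabla\theta\cdot\nabla\theta+i\Delta\theta .
\]
For $z\in\HH_\sigma$ and $t\ge0$, $|z+t\zeta|$ is comparable to $|z|+t$, locally uniformly in $\xi$. Hence for $\mu>1$ the operator
\[
Kf(z,\xi)=-\tfrac12\int_0^\infty f(z+t\zeta,\xi)\,dt
\]
maps $S^{-\mu}$ to $S^{1-\mu}$, and $2\zeta\cdot\nabla Kf=f$. For $0<\mu<1$ the same properties hold if $Kf$ denotes the primitive of $K\nabla f$ that vanishes at $(0,\sigma Y)$.

\begin{lemma}\label{l:phase}
There is $\theta\in S^{1-\rho}$ on $\HH_\sigma\times\Omega_\sigma$ with $\im\theta\in S^{-\rho}$ and $\mathfrak r(\theta)\in S^{-\infty}$.
\end{lemma}

\begin{proof}
Start with $\theta=0$. Suppose that $\theta\in S^{1-\rho}$, $\im\theta\in S^{-\rho}$ and $\mathfrak r(\theta)\in S^{-\mu}$, with $\mu=\rho+j\delta$. Note that $\mu\ne1$ and $\im\mathfrak r(\theta)\in S^{-1-\rho}$. Let $\theta'=K\re\mathfrak r(\theta)+iK\im\mathfrak r(\theta)$. Then $\theta'\in S^{1-\mu}$, $\im\theta'\in S^{-\rho}$, and
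\[
\mathfrak r(\theta+\theta')=-(2\nabla\theta+\nabla\theta')\cdot\nabla\theta'+i\Delta\theta'\in S^{-\mu-\delta}.
\]
Iterate and sum asymptotically.
\end{proof}

We call such a $\theta$ a \emph{phase} for the medium.

\begin{lemma}\label{l:comp}
Let $\theta_1,\theta_2$ be phases for two media with $W=V_1-V_2\in S^{-\mu}$ on $\HH_\sigma$, $\mu\ge\rho$. Put $\vartheta=\theta_1-\theta_2$. Then $\nabla\vartheta-K\nabla W\in S^{-\mu-\delta}$. If $\mu>1$, then $\vartheta-KW-\alpha\in S^{1-\mu-\delta}$ for a real smooth function $\alpha(\xi)$.
\end{lemma}

\begin{proof}
Modulo $S^{-\infty}$,
\[
2\zeta\cdot\nabla\vartheta=W-(\nabla\theta_1+\nabla\theta_2)\cdot\nabla\vartheta+i\Delta\vartheta .
\]
Suppose $\nabla\vartheta\in S^{-\mu'}$ with $\mu'>0$. Differentiate this equation and integrate along rays from infinity. This gives $\nabla\vartheta-K\nabla W\in S^{-\mu'-\delta}$. Starting from $\mu'=\rho$, we reach $\mu'=\mu$ in finitely many steps. If $\mu>1$, then $\vartheta-KW$ has a limit $\alpha(\xi)$ at infinity, with the stated remainder. The limit is real because $\im\theta_j\to0$.
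\end{proof}

Taking $W=0$, we see that modulo $S^{-\infty}$ the phase is unique if $\rho>1$, and unique up to a real function of $\xi$ otherwise.

\begin{defin}\label{d:comp}
Phases for two media are \emph{compatible} if $\theta_1-\theta_2\to0$ at infinity on each half-space where $V_1-V_2$ has order less than $-1$.
\end{defin}

Fix phases $\theta_\pm$. Put $\theta^\oo_\sigma=\theta_\sigma$, $\theta^\ii_\sigma(z,\xi)=-\overline{\theta_\sigma(z,-\xi)}$, and
\[
e^\oo_\sigma=e^{i(x\cdot\xi+|y|\eta_\sigma+\theta_\sigma^\oo)},\qquad e^\ii_\sigma=e^{i(x\cdot\xi-|y|\eta_\sigma+\theta_\sigma^\ii)}=\overline{e_\sigma^\oo(z,-\xi)} .
\]
The symbol $\bullet$ stands for either label. In formulas containing $\bullet$, the upper sign goes with ``out''. Let $\chi_0$ be smooth, zero on $(-\infty,Y]$ and one on $[Y+1,\infty)$. For $g\in\mathcal D=C_c^\infty(\Omega_+)\oplus C_c^\infty(\Omega_-)$ set
\[
U^\bullet g=\sum_\sigma\chi_0(\sigma y)\int e^\bullet_\sigma(z,\xi)g_\sigma(\xi)\,d\xi .
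\]

At $z=r\omega$, the phase of $e^\oo_\sigma$ is $r(\omega\cdot\zeta_\sigma+O(r^{-\delta}))$, together with its $\xi$-derivatives. So stationary phase applies. It shows that $U^\oo g$ decreases rapidly outside any conic neighbourhood of the directions $\zeta_\sigma(\xi)$, $\xi\in\operatorname{supp}g_\sigma$. It also gives $\p^\alpha U^\bullet g=O(r^{-m/2})$ and
\begin{equation}\label{e:modulus}
|U^\oo g(r\omega)|=(2\pi k_\sigma)^{m/2}|\omega_n|\,r^{-m/2}\big(|g_\sigma(k_\sigma\bar\omega)|+O(r^{-\delta})\big).
\end{equation}
If $\rho>1$ we obtain ordinary spherical waves:
\begin{equation}\label{e:spherical}
U^\bullet g=(2\pi k_\sigma)^{m/2}|\omega_n|\,r^{-m/2}\big(e^{\pm i(k_\sigma r-\pi m/4)}g_\sigma(\pm k_\sigma\bar\omega)+O(r^{1-\rho}+r^{-1})\big).
\end{equation}

In all cases $LU^\bullet g\in\cR_0$. It lies in $\cR$ because $Le^\bullet_\sigma$ decreases rapidly and $U^\bullet g$ decreases rapidly where $\chi_0'\neq0$. It is orthogonal to $\cN$ by Green's formula, in which a cutoff at radius $r$ contributes $O(r^{-1/2})$.

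\begin{lemma}\label{l:out}
Let $w\in U^\oo h+\cR^2$, with $h\in\mathcal D$. Then $\int RF\,Lw=\int Fw$ for all $F\in\cR_0$, and $RLw-w\in\cN$.
\end{lemma}

\begin{proof}
The identity is clear for $w\in\cR^2$, so let $w=U^\oo h$. Define $w_\ep$ like $w$, with an extra factor $e^{-\ep b|y|}$ in the integral, where $b=k_\sigma^2/2\eta_\sigma$. On $\HH_\sigma$,
\[
(L-i\ep q)(e^{-\ep b|y|}e^\oo)=e^{-\ep b|y|}\big(Le^\oo+(2i\ep b\,\p_{|y|}\theta-i\ep V-\ep^2b^2)e^\oo\big).
\]
The $\xi$-derivatives of $e^{-\ep b|y|}$ are $O(e^{-c'\ep|y|})$ for some $c'>0$. By stationary phase, $(L-i\ep q)w_\ep=f_\ep+r_\ep$, where $f_\ep\to Lw$ in $\cR$ and
\[
\|r_\ep\|^2\le C\ep^2+C\int_1^\infty(\ep^2t^{-2\delta}+\ep^4)e^{-c'\ep t}\,dt=o(\ep).
\]
Let $u_\ep=(L-i\ep q)^{-1}F$. Then $\int Fw_\ep=\int u_\ep(f_\ep+r_\ep)$ and $\|u_\ep\|=O(\ep^{-1/2})$. Letting $\ep\to0$ proves the identity.

By the symmetry of $R$, it follows that $\int F(RLw-w)=0$ for all $F\in\cR_0$. Since $\cN$ is finite dimensional and closed under conjugation, $RLw-w\in\cN$.
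\end{proof}

\subsection{The scattering matrix}

\begin{defin}\label{d:amp}
A function $u$ has \emph{outgoing amplitude} $h\in C^\infty(\Omega_+)\oplus C^\infty(\Omega_-)$ if
\[
u-U^\oo(\chi h)\in L^2_{-1/2}(\Gamma)
\]
for the cone $\Gamma$ over each compact subset of $\Sc$. Here $\chi\in\mathcal D$ equals one near the points $k_\sigma\bar\omega$, $\omega\in\Gamma\cap\Sc$.
\end{defin}

The choice of $\chi$ does not matter. By \eqref{e:modulus}, the amplitude is unique if it exists.

\begin{defin}
The \emph{Poisson operator} is $Pg=U^\ii g-RLU^\ii g$, for $g\in\mathcal D$. The \emph{main part of the scattering matrix} sends $g$ to the outgoing amplitude $\cS g$ of $Pg-U^\ii g$.
\end{defin}

The existence of $\cS g$ follows from Theorem \ref{t:far}. By Lemma \ref{l:out}, changing the phases by $S^{-\infty}$ does not change $\cS$.

For the media of \cite{CJ}, $Pg$ is the incoming spherical wave in \eqref{e:spherical} plus a function that is outgoing in their sense \cite[\S6.1]{CJ}. This characterizes their Poisson operator \cite[\S4.1]{CJ}. Thus $\cS$ is their operator $A_{00}$, up to the smooth factors in \eqref{e:spherical} and the sign convention for $\lambda$.

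\section{The approximate Poisson operator}\label{s:par}

Let $\Omega$ be one of the following sets, which together cover $\Omega_+$:
\begin{itemize}
\item $\Omega=\Omega_-$. Put $\kappa=0$ and $\mathcal Y=[-Y,Y]$.
\item $\Omega=\{k_-^2+\kappa^2<|\xi|^2<k_+^2\}$, with $\kappa>0$. Put $\mathcal Y=(-\infty,Y]$.
\end{itemize}
Let $d$ be the number of open sides, and regard $C_c^\infty(\Omega)^d$ as a subspace of $\mathcal D$.

Let $I^\bullet_\sigma g$ and $N^\bullet_\sigma g$ be $(2\pi)^{-m}$ times the Fourier transforms in $x$ of the Cauchy data of $\int e_\sigma^\bullet g\,d\xi$ at $y=\sigma Y$, the derivative being $\p_{|y|}$. These are operators $I_\vartheta(a)$ with $\vartheta=\re\theta^\bullet_\sigma|_{y=\sigma Y}$. Modulo $S^{-\delta}$, their amplitudes are $e^{\pm iY\eta_\sigma}$ and $\pm i\eta_\sigma e^{\pm iY\eta_\sigma}$. We collect them in diagonal $d\times d$ matrices $I^\bullet$ and $N^\bullet$. By Proposition \ref{p:calc},
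\[
\Lambda^\bullet=N^\bullet(I^\bullet)^{-1}\in\pm i\operatorname{diag}(\eta_\sigma)+\Psi^{-\delta}.
\]

\begin{prop}\label{p:par}
There is a matrix $B\in\Psi^0$, with symbol $e^{iY(\eta_\tau+\eta_\sigma)}s_{\tau\sigma}$ modulo $S^{-\delta}$, and there is an operator $\tilde P$, with the following properties. Put $\tilde\cS=(I^\oo)^{-1}BI^\ii$. For $g\in C_c^\infty(\Omega)^d$:
\begin{enumerate}
\item[(i)] $\tilde Pg-U^\ii g-U^\oo\tilde\cS g\in\cR^2$.
\item[(ii)] $L\tilde Pg=Eg$, where the kernel $E(\cdot,\xi)$ is a smooth function of $\xi$ with values in $\cR$.
\item[(iii)] For each $j$, the kernel $\tilde P(\cdot,\xi)$ is locally a $C^j$ function of $\xi$ with values in some $L^2_{-\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cH^j=e^{\kappa y}H^j(\mathcal Y)$, and let $\tr\varphi\in\mathbb C^d$ list the values $\varphi(\sigma Y)$ on the open sides. As in \cite[\S5]{CJ}, consider the model problem
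\[
\cL_0(\xi)\varphi=\big(-\varphi''+(|\xi|^2-q_0)\varphi,\ \tr\p_{|y|}\varphi-i\operatorname{diag}(\eta_\sigma)\tr\varphi\big),
\]
which maps $\cH^2$ to $\cH^0\oplus\mathbb C^d$. Its first component is onto, with a kernel of dimension $d$. In the unbounded case this uses $|\xi|^2-k_-^2>\kappa^2$. So $\cL_0$ has index zero. It is injective by the uniqueness in \eqref{e:phi}. Hence it is invertible, smoothly in $\xi$.

Let $V^\flat$ be $V$ with the exceptional compact set in (A1) removed by a cutoff in $x$ inside the layer. It is a symbol of order $-\rho$ in $x$ with values in $L^\infty(\mathcal Y)$. On $\cH^2$-valued distributions on $\Omega$ define
\[
\cL\varphi=\big(-\p_y^2\varphi+(|\xi|^2-q_0)\varphi-\Op(V^\flat)\varphi,\ \tr\p_{|y|}\varphi-\Lambda^\oo\tr\varphi\big).
\]
This is a pseudodifferential operator with operator-valued symbol in $\cL_0+S^{-\delta}$. A Neumann series gives it a two-sided parametrix $\cL^{-1}$, with symbol in $\cL_0^{-1}+S^{-\delta}$. Set
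\begin{equation}\label{e:U}
\cU=\cL^{-1}(0,\Lambda^\ii-\Lambda^\oo),\qquad B=\tr\cU-1 .
\end{equation}
By \eqref{e:phi}, column $\sigma$ of $\cU$ has symbol $e^{iY\eta_\sigma}\phi_\sigma$ modulo $S^{-\delta}$. This gives the symbol of $B$. From \eqref{e:U},
\begin{equation}\label{e:match}
\tr\cU I^\ii\equiv I^\ii+I^\oo\tilde\cS,\qquad \tr\p_{|y|}\cU I^\ii\equiv N^\ii+N^\oo\tilde\cS .
\end{equation}

Consider the function equal to
\[
\int e^{ix\cdot\xi}(\cU I^\ii g)(\xi,y)\,d\xi\quad\text{for }y\in\mathcal Y,
\]
and equal to $\int\big(e_\sigma^\ii g_\sigma+e_\sigma^\oo(\tilde\cS g)_\sigma\big)d\xi$ on each open side $\HH_\sigma$. By \eqref{e:match}, the jumps in its Cauchy data at $y=\sigma Y$ have kernels that are Schwartz in $x$ and smooth in $\xi$. Remove the jumps by adding on $\HH_\sigma$ a linear function of $y$ with such coefficients, cut off in $y$. The result is $\tilde Pg\in H^2_{\rm loc}$.

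For smooth $g$, all the pieces are Schwartz in $x$ on bounded strips, and the first takes values in $\cH^2$. This gives (i).

The transposes of $\tilde\cS$ and $\cU I^\ii$ are continuous on $C^\infty(\Omega)$. The $\xi$-derivatives of $e^{ix\cdot\xi}$ and $e^\bullet_\sigma$ grow polynomially in $z$. This gives (iii).

The same observation gives (ii) on the open sides, where $Le_\sigma^\bullet$ decreases rapidly with all its derivatives. For $y\in\mathcal Y$, the first component of $\cL\cU$ is smoothing with values in $\cH^0$. It therefore contributes a kernel that is Schwartz in $x$, smooth in $\xi$, and $\cH^0$-valued. The off-diagonal parts discarded when making the operators properly supported are of the same kind. The last error, $(V-V^\flat)\tilde P$, has compact support in $z$ and is covered by (iii).
\end{proof}

\begin{cor}\label{c:dual}
We have $Pg=\tilde Pg-REg$ modulo $\cN$. There is a continuous map $\cF:\cR_0\to C^\infty(\Omega_+)\oplus C^\infty(\Omega_-)$ such that
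\begin{equation}\label{e:dual}
\int F\,Pg\,dz=-2i(2\pi)^m\sum_\sigma\int\eta_\sigma(\cF F)_\sigma(-\xi)\,g_\sigma(\xi)\,d\xi .
\end{equation}
\end{cor}

\begin{proof}
By (i), $Eg\in\cR_0$ for all $g$, so $E(\cdot,\xi)\in\cR_0$. The first assertion is Lemma \ref{l:out} for $w=\tilde Pg-U^\ii g$. For $F\in\cR_0$, the left side of \eqref{e:dual} is then the integral of $g$ against
\[
\int F(z)\big(\tilde P(z,\xi)-RE(\cdot,\xi)(z)\big)\,dz .
\]
By (ii), (iii) and Proposition \ref{p:lap}, this is smooth in $\xi$ and depends continuously on $F$.
\end{proof}

\section{End of the proof of the structure results}\label{s:end}

Let $F\in\cR_0$ and $u=RF$. We show that $\cF F$ is the outgoing amplitude of $u$. The two half-spaces are treated alike, so let $\Gamma$ be the cone over a compact subset of the upper half of $\Sc$. Write $k=k_+$ and $\eta=\eta_+$, and fix $\ell=(1+\delta)/2$. Let $\chi\in C_c^\infty(\Omega_+)$ equal one near the points $\pm k\bar\omega$, $\omega\in\Gamma\cap\Sc$.

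\subsection{A radiation estimate}

\begin{lemma}\label{l:rad}
We have $(1-\chi(D_x))u\in L^2_{-1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
We use a convex function of the kind introduced by Yafaev \cite{Y1}. Let $\Gamma'$ be a slightly larger cone. Take $\varrho\ge0$ smooth, with integral one, supported in a small interval just to the right of $1$. Put
\[
\mathfrak m(z)=\int\max(|z|,t|x|)\,\varrho(t)\,dt .
\]
This function is convex, homogeneous of degree one, and smooth for $z\neq0$. It equals $|z|$ on $\Gamma'$ and is independent of $y$ near the equator.

Let $Z$ be $\nabla\mathfrak m$ times a cutoff that vanishes on a large ball and is one near infinity. Then $Z$ is horizontal in the layer, so $Z\cdot\nabla q=O(\jb z^{-1-\rho})$. For $A_1=-i(Z+\frac12\dv Z)$,
\[
i[L,A_1]=-\nabla\cdot(\nabla Z+\nabla Z^T)\nabla-\tfrac12\Delta\dv Z+Z\cdot\nabla q .
\]
The expectation of this operator in $u_\ep$ has modulus at most $2|\jb{F+i\ep qu_\ep,A_1u_\ep}|$, which is bounded by Proposition \ref{p:lap}. The last two terms, and the region where the cutoff is not one, contribute $O(\|u_\ep\|_{H^1_{-\ell}}^2)$. Elsewhere $\nabla Z\ge0$. Letting $\ep\to0$ gives
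\[
\nabla^\perp u\in L^2_{-1/2}(\Gamma'),\qquad \nabla^\perp=\nabla-\omega(\omega\cdot\nabla),\quad\omega=z/|z| .
\]
Also $(-\Delta-k^2)u=F+Vu\in L^2_{-1/2}$ at infinity in $\Gamma'$.

Choose conic cutoffs $\chi_1,\chi_2$ supported in $\Gamma'$ and away from the origin, with $\chi_1=1$ at infinity in $\Gamma$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Let $\zeta=(\xi,\zeta_n)\in\R^n$ be dual to $z$, and put $\zeta^\perp=\zeta-\omega(\omega\cdot\zeta)$. The functions $|\zeta|^2-k^2$ and $\zeta^\perp$ vanish together only at $\zeta=\pm k\omega$. So if $\Gamma'$ is close to $\Gamma$,
\[
(|\zeta|^2-k^2)^2+|\zeta^\perp|^2\ge C^{-1}\jb\zeta^4\quad\text{on the support of }\chi_1(z)(1-\chi(\xi)).
\]
Hence $\chi_1(1-\chi)=a_0(|\zeta|^2-k^2)+a\cdot\zeta^\perp$, where the derivatives $\p_z^\alpha\p_\zeta^\beta$ of $a_0$ and $a$ are $O(\jb z^{-|\alpha|}\jb\zeta^{-2})$. Quantizing,
\[
\chi_1(1-\chi(D_x))u=a_0(z,D)\chi_2(-\Delta-k^2)u-ia(z,D)\cdot\chi_2\nabla^\perp u+A_2u,
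\]
where $A_2:L^2_{-\ell}\to L^2_{1-\ell}$. Each term on the right lies in $L^2_{-1/2}$.
\end{proof}

\subsection{Smoothness of the outgoing amplitude}

\begin{proof}[Proof of Theorem \ref{t:far}]
For $y\ge Y+1$ define distributions on $\Omega_+$ by
\[
w^\bullet(y,\xi)=\int\big(\p_yu\,\overline{e_+^\bullet}-u\,\overline{\p_ye_+^\bullet}\big)\,dx .
\]
For $g\in C_c^\infty(\Omega_+)$ and $v=\overline{U^\bullet g}$, Green's formula gives
\[
\int w^\bullet(y,\xi)\,\overline{g(\xi)}\,d\xi=\int_{\{z_n<y\}}(u\,Lv-Fv)\,dz .
\]
So $w^\bullet(y,\cdot)$ has a limit $w^\bullet(\infty,\cdot)$. The difference is the integral of $F\overline{e^\bullet_+}-u\overline{Le^\bullet_+}$ over $\{z_n>y\}$. It is therefore smooth in $\xi$ and $O(y^{-N})$ for all $N$.

Put $g'(\xi)=\overline{g(-\xi)}$. In the incoming case $v=U^\oo g'$, and Lemma \ref{l:out} shows that the integral over $\R^n$ vanishes. In the outgoing case $v=U^\ii g'$, and by the symmetry of $R$ that integral is $-\int F\,Pg'$. By \eqref{e:dual},
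\begin{equation}\label{e:limits}
w^\ii(\infty,\cdot)=0,\qquad w^\oo(\infty,\cdot)=2i(2\pi)^m\eta\,(\cF F)_+ .
\end{equation}

We now recover $u$ from $w^\bullet$. Consider
\[
\tilde u(z)=(2\pi)^{-m}\int\frac{\chi(\xi)}{2i\eta}\big(e^\oo_+(z,\xi)w^\oo(y,\xi)-e^\ii_+(z,\xi)w^\ii(y,\xi)\big)\,d\xi .
\]
By \eqref{e:limits}, $\tilde u=U^\oo(\chi(\cF F)_+)+O(y^{-N})$.

On the other hand, insert the definition of $w^\bullet$. If the phases $\theta^\bullet$ were zero, the result would be exactly $\chi(D_x)u$. In general,
\[
e^\bullet_+(x,y,\xi)\overline{e^\bullet_+(x',y,\xi)}=e^{i(x-x')\cdot(\xi+p)}(1+p'),\qquad\p_ye_+^\bullet=(\pm i\eta+p'')e_+^\bullet .
\]
Here $p$ is the mean of $\re\nabla_x\theta_+^\bullet$ on the segment from $x'$ to $x$. The functions $p,p',p''$ and all their $\xi$-derivatives are $O(y^{-\delta})$, uniformly in $x$ and $x'$. For large $y$ we take $\xi+p$ as the variable of integration. This changes the amplitudes by $O(y^{-\delta})$ in $C_c^\infty$. Integrating by parts,
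\[
|\tilde u-\chi(D_x)u|(x,y)\le C_Ny^{-\delta}\int\jb{x-x'}^{-N}(|u|+|\p_yu|)(x',y)\,dx' .
\]
On $\Gamma$, $y$ is comparable to $|z|$. So the right side lies in $L^2_{\delta-\ell}\subset L^2_{-1/2}$ there. With Lemma \ref{l:rad} we conclude that $u-U^\oo(\chi(\cF F)_+)\in L^2_{-1/2}(\Gamma)$.

The statement for $\rho>1$ follows from \eqref{e:spherical}.
\end{proof}

\subsection{The structure of the scattering matrix}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:dual} and property (i),
\[
Pg-U^\ii g=U^\oo\tilde\cS g-REg\quad\text{modulo }L^2 .
\]
Taking outgoing amplitudes gives
\begin{equation}\label{e:S}
\cS g=\tilde\cS g-\cF Eg,\qquad g\in C_c^\infty(\Omega)^d .
\end{equation}
The kernel of $\cF E$ is $\cF(E(\cdot,\xi))(\xi')$, which is smooth in both variables. Hence $\cS\equiv(I^\oo)^{-1}BI^\ii$.

Put $\psi^\bullet_\sigma=x\cdot\xi+\re\theta_\sigma^\bullet(x,\sigma Y,\xi)$. By Proposition \ref{p:calc},
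\[
(I_\tau^\oo)^{-1}=I_{\re\theta^\oo_\tau}(\tilde a)^*,\qquad B_{\tau\sigma}I^\ii_\sigma\equiv I_{\re\theta_\sigma^\ii}(b),
\]
where $\tilde a=e^{iY\eta_\tau}$ and $b=e^{iY\eta_\tau}s_{\tau\sigma}$ modulo $S^{-\delta}$. By Plancherel's formula the product has kernel \eqref{e:kernel}, with $a_{\tau\sigma}=\overline{\tilde a(x,\xi')}\,b(x,\xi)$. This kernel is smooth for $\xi'\neq\xi$.

If $\rho>1$, then $e^{i\theta^\bullet}\in1+S^{1-\rho}$. So $I^\bullet$, $N^\bullet$ and $\cL$ are pseudodifferential and differ by $\Psi^{1-\rho}$ from their values for $V=0$. The same is then true of $B$ and $\cS$. By \eqref{e:spherical}, the relation $\xi'=\xi$ reads $k_\tau\bar\omega'=-k_\sigma\bar\omega$ on the sphere. For $\tau=\sigma$ this is the reflection, and for $\tau=-\sigma$ it is the refraction.
\end{proof}

\begin{remark}\label{r:any}
The derivation of \eqref{e:S} applies to any pair $\tilde P,\tilde\cS$ with properties (i) and (ii). If (A2) holds with integer exponents $\rho_j\ge2$, every step of the construction preserves expansions in integer powers of $|x|$. The symbol of $\cS$ is then classical.
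\end{remark}

\begin{prop}\label{p:crit}
Let $c_+<c_-$ and $\rho>1$. Then $\cS_{++}$ does not extend to an operator in $\Psi^0$ near any point of $|\xi|=k_-$.
\end{prop}

\begin{proof}
The symbol of an extension would be Lipschitz in $\xi$, uniformly in $x$. Letting $|x|\to\infty$, we would find that $s_{++}$ is Lipschitz.

Let $\varphi_1,\varphi_2$ solve the equation for $\phi_+$ with Cauchy data $(1,0)$ and $(0,1)$ at $-Y$. For $|\xi|<k_-$, $\phi_+$ is a multiple of $\varphi=\varphi_1-i\eta_-\varphi_2$, so
\[
s_{++}=e^{-2iY\eta_+}\frac{i\eta_+\varphi(Y)+\varphi'(Y)}{i\eta_+\varphi(Y)-\varphi'(Y)} .
\]
The functions $\eta_+,\varphi_1,\varphi_2$ are smooth in $\eta_-^2$, and $\varphi_1\varphi_2'-\varphi_1'\varphi_2=1$. Hence at $\eta_-=0$,
\[
\frac{ds_{++}}{d\eta_-}=\frac{2\eta_+e^{-2iY\eta_+}}{(i\eta_+\varphi_1(Y)-\varphi_1'(Y))^2}\ne0 .
\]
Since $\eta_-=(k_-^2-|\xi|^2)^{1/2}$, $s_{++}$ is not Lipschitz.
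\end{proof}

\section{The inverse problem}\label{s:inv}

\subsection{Two uniqueness lemmas}
Let $W_0=(W_0^+,W_0^-)$, where $W_0^\pm$ is smooth on $\{\pm y\ge0\}\setminus0$ and homogeneous of degree $-\mu$. For $\mu>1$ and $x\ne0$, its integral over a broken ray is
\[
X_{\tau\sigma}W_0(x,\xi)=\int_0^\infty W_0^\tau(x+t\xi,\tau t\eta_\tau)\,dt+\int_0^\infty W_0^\sigma(x-t\xi,\sigma t\eta_\sigma)\,dt .
\]
The contribution of the layer will depend on $\xi$ only through $|\xi|$. The next lemma separates it from the contribution of the half-spaces.

\begin{lemma}\label{l:xray}
Let $m\ge2$ and $\mu>0$. Suppose that for all $|\alpha|=2$ and $x\neq0$, $X_{\tau\sigma}(\p_x^\alpha W_0)(x,\xi)$ depends on $\xi$ only through $|\xi|$ when $|\xi|$ is just below $k_\sigma$. Then $W_0^\sigma=0$.
\end{lemma}

\begin{proof}
Put $f=\p_x^\alpha W_0$, so that $|f|\le C|z|^{-\mu-2}$. Fix $x_0\in\R^m$, $y_0>0$ and a unit vector $e\in\R^m$. Let $\xi=|\xi|e$ with $|\xi|\uparrow k_\sigma$, and put
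\[
t_0=y_0/\eta_\sigma\to\infty,\qquad x=x_0+t_0\xi .
\]
The second ray in $X_{\tau\sigma}f(x,\xi)$ passes through $(x_0,\sigma y_0)$ at $t=t_0$. By dominated convergence its integral tends to $\int_\R f^\sigma(x_0-tk_\sigma e,\sigma y_0)\,dt$. On the first ray $|z|\ge(t_0+t)|\xi|-|x_0|$, so its integral tends to zero.

Now choose $\xi'\perp x$ with $|\xi'|=|\xi|$. On both rays for $(x,\xi')$ we have $|z|^2\ge|x|^2+t^2|\xi|^2$. So $X_{\tau\sigma}f(x,\xi)=X_{\tau\sigma}f(x,\xi')\to0$.

Thus all line integrals of $f^\sigma(\cdot,\sigma y_0)$ vanish. This function is integrable on every $2$-plane, so it is zero by the Fourier slice theorem. Hence $W_0^\sigma(\cdot,\sigma y_0)$ is affine. It tends to zero at infinity, so it vanishes.
\end{proof}

The second lemma is a form of Borg's completeness theorem \cite{B}. Subscripts $1,2$ refer to two backgrounds with the same $c_\pm$, which may coincide.

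\begin{lemma}\label{l:borg}
If $f\in L^\infty(-Y,Y)$ and $\int_{-Y}^Yf\phi_{-,1}\phi_{-,2}\,dy=0$ for all $\xi\in\Omega_-$, then $f=0$.
\end{lemma}

\begin{proof}
Put $\eta=\eta_+$. On $[-Y,Y]$, $\phi_{-,j}$ is a nonzero multiple of the solution of $-\varphi''+(k_+^2-q_{0,j})\varphi=\eta^2\varphi$ that has the Cauchy data of $e^{i\eta y}$ at $Y$. This solution has the form
\[
e^{i\eta y}+\int_y^{2Y-y}K_j(y,t)e^{i\eta t}\,dt,
\]
with $K_j$ bounded and independent of $\eta$ \cite[Chapter 3]{Ma}. The product of the two solutions is therefore $e^{2i\eta y}+\int_y^{2Y-y}K_3(y,t)e^{2i\eta t}dt$, with $K_3$ bounded. Its integral against $f$ is entire in $\eta$, so it vanishes identically. Inverting the Fourier transform gives
\[
f(t)+\int_{-Y}^tK_3(y,t)f(y)\,dy=0,\qquad |t|<Y .
\]
This Volterra equation has only the zero solution.
\end{proof}

\subsection{Proof of Theorem \ref{t:inv}}
Put $W=q_1-q_2$, and let $\vartheta^\bullet_\sigma$ be the difference of the two phases $\theta^\bullet_\sigma$ at $y=\sigma Y$.

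Suppose first that the backgrounds agree and $c_1-c_2$ decreases rapidly. By (A2), $W$ has order $-\infty$. By Lemma \ref{l:comp} and compatibility, so does $\theta_1-\theta_2$. By (iii), an approximate Poisson operator for one medium then satisfies (i) and (ii) for the other. Remark \ref{r:any} gives $\cS_1\equiv\cS_2$.

Conversely, assume $\cS_1\equiv\cS_2$. With $Q^\bullet=I_1^\bullet(I_2^\bullet)^{-1}$, we have
\begin{equation}\label{e:inter}
B_1Q^\ii\equiv Q^\oo B_2 .
\end{equation}
The matrices $Q^\bullet$ are diagonal, so this holds entry by entry.

For each $\sigma$, choose $\tau$ such that $s_{\tau\sigma}\neq0$ for both media when $|\xi|$ is just below $k_\sigma$. By Section \ref{s:spec}, we may take $\tau=-\sigma$, except that we take $\tau=+$ when $\sigma=+$ and $k_+>k_-$. We call these the \emph{chosen entries}.

If $W$ has order $-\mu$ on $\HH_\pm$, with term $W_0$ of that degree, Lemma \ref{l:comp} gives
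\begin{equation}\label{e:ray}
\nabla_x(\vartheta_\tau^\oo-\vartheta^\ii_\sigma)=-\tfrac12X_{\tau\sigma}\nabla_xW_0+(\text{order}<-\mu).
\end{equation}
Moving the base point from $y=\pm Y$ to $y=0$ affects only lower order terms. If $\mu>1$, compatibility gives the same formula without the gradients, with an error of order less than $1-\mu$.

\smallskip\noindent\emph{Step 1: the long-range terms.}
Suppose that $W_0\neq0$ and $\mu\le1$. Fix $0<\ep<\delta$, so that $\vartheta\in S^{1-\mu+\ep}$. For either label and either side, we claim that
\begin{equation}\label{e:egorov}
QZQ^{-1}-Z+\Op(\p_{x_l}\vartheta)\in\Psi^{-\mu+\ep-\delta}\qquad\text{if }Z\in\xi_l+\Psi^{-\delta}.
\end{equation}
Define $I^{(t)}$ like $I$, using the phase $\theta_2+t(\theta_1-\theta_2)$, $0\le t\le1$. By Proposition \ref{p:calc}, $\p_tI^{(t)}\equiv iM_tI^{(t)}$, where $M_t$ has symbol in $\vartheta+S^{1-\mu+\ep-\delta}$. Put
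\[
Z_t=I^{(t)}I_2^{-1}ZI_2(I^{(t)})^{-1}\in\xi_l+\Psi^{-\delta}.
\]
Then, uniformly in $t$,
\[
\p_tZ_t\equiv i[M_t,Z_t]\in-\Op(\p_{x_l}\vartheta)+\Psi^{-\mu+\ep-\delta}.
\]
Integrating in $t$ proves \eqref{e:egorov}.

Take a chosen entry of \eqref{e:inter}, for $|\xi|$ just below $k_\sigma$. The scalar operators $B_j$ are elliptic there, with symbols independent of $x$ modulo $S^{-\delta}$. Hence $B_j\xi_lB_j^{-1}\in\xi_l+\Psi^{-1-\delta}$. Conjugate $\xi_l$ by both sides of \eqref{e:inter} and apply \eqref{e:egorov}. Since $\mu\le1$, we find
\[
\p_{x_l}(\vartheta_\tau^\oo-\vartheta_\sigma^\ii)\in S^{-\mu+\ep-\delta}.
\]
By \eqref{e:ray} and homogeneity, $X_{\tau\sigma}\nabla_xW_0=0$. Lemma \ref{l:xray}, for both $\sigma$, gives $W_0=0$, a contradiction. So $W$ has order less than $-1$ on $\HH_\pm$.

\smallskip\noindent\emph{Step 2: the background.}
By compatibility, $\vartheta$ now has negative order. So $Q^\bullet-1$ is pseudodifferential of negative order. By \eqref{e:inter}, the two backgrounds have the same coefficients $s_{\tau\sigma}$. Thus $\phi_{-,1}=\phi_{-,2}$ for $|y|\ge Y$, and Green's formula gives
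\[
\int_{-Y}^Y(q_{0,1}-q_{0,2})\phi_{-,1}\phi_{-,2}\,dy=0 .
\]
By Lemma \ref{l:borg}, $c_{0,1}=c_{0,2}$.

\smallskip\noindent\emph{Step 3: the remaining terms.}
Suppose that $W$ does not decrease rapidly. By (A2) there is a largest $\gamma>0$ such that $W$ has order $-1-\gamma$ on $\HH_\pm$ and order $-\gamma$ in the layer. Let $W_0$ and $w_0(x,y)$ be its terms of these degrees. They are not both zero. Write $\approx$ for equality modulo operators of order less than $-\gamma$.

We have $\vartheta\in S^{-\gamma}$. Write $I_1$ and $N_1$ with the phase of $I_2$, putting $e^{i\vartheta}$ into the amplitude. Proposition \ref{p:calc} gives
\[
Q^\bullet\approx1+\Op(i\vartheta^\bullet),\qquad \Lambda_1^\bullet Q^\bullet\equiv N_1^\bullet(I_2^\bullet)^{-1}\approx\Lambda_2^\bullet+\Op(\pm i\eta\cdot i\vartheta^\bullet).
\]
The terms in $\vartheta^\bullet$ cancel, so $\Lambda_1^\bullet\approx\Lambda_2^\bullet$. By \eqref{e:U},
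\[
\cL_1(\cU_1-\cU_2)\approx(\Op(w_0)\cU_2,0),
\]
where $w_0$ is cut off near $x=0$ and extended by zero outside the layer.

If $\cL_0\varphi=(f,0)$, then Green's formula and \eqref{e:phi} give
\begin{equation}\label{e:green}
\varphi(\tau Y)=\frac{ie^{iY\eta_\tau}}{2\eta_\tau}\int_{\mathcal Y}f\phi_\tau\,dy .
\end{equation}
Hence the symbol of $(B_1-B_2)_{\tau\sigma}$ is, to leading order,
\[
e^{iY(\eta_\tau+\eta_\sigma)}\frac i{2\eta_\tau}\int_{-Y}^Yw_0\phi_\tau\phi_\sigma\,dy .
\]
By \eqref{e:inter}, it is also $ie^{iY(\eta_\tau+\eta_\sigma)}s_{\tau\sigma}(\vartheta^\oo_\tau-\vartheta_\sigma^\ii)$ to leading order. Using \eqref{e:ray} and homogeneity, we obtain for all open $\tau,\sigma$ and all $x\neq0$
\[
s_{\tau\sigma}(\xi)\,X_{\tau\sigma}W_0(x,\xi)+\frac1{\eta_\tau}\int_{-Y}^Yw_0(x,y)\phi_\tau(y,\xi)\phi_\sigma(y,\xi)\,dy=0 .
\]
The coefficient $s_{\tau\sigma}$ and the second term depend on $\xi$ only through $|\xi|$. Lemma \ref{l:xray}, applied to the chosen entries, gives $W_0=0$. The entry $\tau=\sigma=-$ and Lemma \ref{l:borg} then give $w_0=0$. This contradiction completes the proof. \qed

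\subsection{The hypotheses of Theorem \ref{t:inv}}\label{s:sharp}
In dimension two, Weder and Yafaev \cite{WY1} observed that the ray transform of a homogeneous function can vanish. The following example works to all orders and for any $c_\pm$. It uses the conformal map familiar from optical cloaking \cite{L}.

\begin{prop}
Let $n=2$ and $c_0=c_\pm$ for $\pm y>0$. There is a speed $c$ satisfying (A1) and (A2) with $\rho=2$, such that $c-c_0$ is not $o(|z|^{-2})$ but $\cS$ differs from its unperturbed value by a smoothing operator.
\end{prop}

\begin{proof}
Identify $z$ with $x+iy$, and let $f(z)=z+1/z$. Put $c=c_0/|f'|$ for $|z|\ge2$ and $c=c_0$ otherwise, and take $Y=3$. Then
\[
c-c_0=c_0\re z^{-2}+O(|z|^{-4}).
\]
The map $f$ preserves the sign of $y$ for $|z|>1$. So if $(\Delta+q_0)v=0$, then $L(v\circ f)=0$ for $|z|>2$. In particular $\theta_\sigma=\zeta_\sigma\cdot(f(z)-z)$ is a phase. Let
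\[
v=\sum_\sigma\int e^{ix\cdot\xi}\phi_\sigma g_\sigma\,d\xi,
\]
and let $\tilde Pg$ be $v\circ f$ times a cutoff that is zero for $|z|\le2$ and one for $|z|\ge3$. This satisfies (i) and (ii), with $\tilde\cS$ equal to multiplication by $(s_{\tau\sigma})$. Now apply Remark \ref{r:any}.
\end{proof}

\begin{remark}
Assumption (A2) cannot be dropped. Let $V=0$ on $\HH_\pm$, and in the layer let
\[
V=\ep\sum_{j\ge1}4^{-j}\chi(2^{-j}x)\cos(2^{j^2}y),\qquad 0\ne\chi\in C_c^\infty(\{1<|x|<2\}),
\]
with $\chi$ real and $\ep$ small. Then (A1) holds with $\rho=2$, and $V$ does not decrease rapidly. By \eqref{e:U}, $B$ differs from its unperturbed value by $\tr\cL_0^{-1}(\Op(V)\cU,0)$, modulo smoothing. Integration by parts in $y$ shows that $\varphi\mapsto\int V\phi_\tau\varphi\,dy$ is a symbol of order $-\infty$ with values in the dual of $\cH^2$. By \eqref{e:green}, $\cS$ differs from its unperturbed value by a smoothing operator.
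\end{remark}

\begin{remark}
Some normalization of the phases is also needed in the long-range case. If $c_2(x,y)=c_1(x-x_0,y)$, then $\theta_1(x-x_0,y,\xi)-x_0\cdot\xi$ is a phase for $c_2$. With this choice $\cS_1=\cS_2$.
\end{remark}

\end{document}
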